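\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\R\mathrm{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\re}{Re}

\title{Projective billiards that obey Fermat's principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Tabachnikov asked which projective billiards have a variational
  description and an invariant symplectic form. In dimension at least
  three, we determine all projective billiards on smooth, positively
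  curved tables whose trajectories are the extremals of a Finsler length
  functional. They are the ordinary billiards in spaces of constant
  curvature, together with a further family in which the table passes
  through infinity and agrees there with a quadric. If the metric may blow
  up at the boundary as fast as the hyperbolic metric does, the only
  additional examples are ellipsoids with exact transverse line fields. In
  the plane the classification fails, and we construct area preserving
  projective billiards of a different kind.

  \bigskip\noindent
  37C83, 53A20, 53B40
\end{abstract}

\section{Overview and motivation}
\label{sec:overview}

In a projective billiard, the normals of the wall are replaced by an
arbitrary field of transverse lines. The reflection law then makes no
reference to a metric, and there is no evident length for the
trajectories to extremize. This paper determines when such a length
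exists.

\begin{definition}[\cite{Tab97a,Tab97b}]
  Let $K\subset\R^n$ be a convex body whose boundary $M$ is $C^\infty$
  and has positive Gauss curvature. A \emph{projective billiard} in $K$
  is given by a smooth transverse line field along $M$. Let $N$ be an
  inward vector field spanning it, and let $\nu_y$ be the linear form
  with kernel $T_yM$ and $\nu_y(N)=1$. The ball moves along straight
  lines, and at $y\in M$ its velocity is reflected by
  \[
    \sigma_y v=v-2\nu_y(v)N .
  \]
  This defines the \emph{billiard map} on the space of oriented lines that
  meet the interior of $K$. The line field is \emph{exact} if $N$ can be
  scaled so that all its derivatives along $M$ are tangent to $M$.
\end{definition}

Ordinary billiards in the projective models of euclidean, spherical and
hyperbolic space are projective billiards, and they are symplectic.
Tabachnikov~\cite{Tab97b} found a second family: the billiard in a ball
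with any exact line field preserves the symplectic form that comes from the
hyperbolic metric of the ball. In the problem list~\cite{Open} he asks when
a projective billiard has an invariant symplectic form, and when it has a
variational description.

In both families the symplectic form belongs to a metric with straight
geodesics. Among Finsler metrics there are very many of these, the
solutions of Hilbert's fourth problem, and each has its own
billiards~\cite{GT}. Glutsyuk~\cite{Glu} and Glutsyuk and
Matveev~\cite{GM} settled the translation invariant case: a Minkowski
billiard is projective only if the norm is euclidean. Glutsyuk also showed
that a Finsler metric with straight geodesics has constant curvature if its
reflection law is projective at every point and for every
hyperplane~\cite[Corollary~1.18]{Glu}. In these results, one norm has a
whole family of reflections. For a given table and a general metric, each
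norm along the wall has a single reflection, and the other norms need have
none.

We treat this general case in dimension $n\ge3$.
Theorem~\ref{thm:regular} lists all projective billiards that obey
Fermat's principle for some Finsler metric on the closed table. Not all of
them are ordinary billiards (Remark~\ref{rem:hybrid}).
Theorem~\ref{thm:tame} admits metrics that blow up at the wall, at most at
the hyperbolic rate, and shows that this adds only Tabachnikov's examples.
Thus we answer his question, for $n\ge 3$, for variational principles given
by a length functional on the table. We do not treat symplectic forms of
other origin (see Remark~\ref{rem:open}).

Section~\ref{sec:metrics} recalls how a metric with straight geodesics is
described by a density on the space of hyperplanes. In
Section~\ref{sec:classification} we state the classification and construct
the metrics. The converse is proved in Sections~\ref{sec:density}
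and~\ref{sec:form}: the density inherits the reflections, and unless $M$ is
an ellipsoid, this forces it to be a power of a quadratic form on an open
set. In the plane a quartic form can take the place of the quadratic one
(Section~\ref{sec:plane}).

\section{Projective metrics and their densities}
\label{sec:metrics}

Apart from Definition~\ref{def:tame}, the material in this section is
standard~\cite{AP,APF,Pog}. By a \emph{projective metric} we mean a smooth
positive function $F(x,v)$ on $\inter K\times(\R^n\setminus0)$ that is
positively homogeneous of degree one in $v$, whose Hessian $B=F_{vv}$ is
positive semidefinite with kernel $\R v$, and whose geodesics are straight.
The last condition is equivalent to Hamel's equations
$F_{x_iv_j}=F_{x_jv_i}$. We do not assume that $F$ is even in $v$.

By Hamel's equations, $B(x,v)$ does not change when $x$ moves in the
direction $v$. So $B(x,v)$ is defined whenever the line $x+\R v$ meets
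$\inter K$. The form
\[
  \omega_F=d\Big(\sum_i F_{v_i}\,dx_i\Big)=\sum_{i,j}B_{ij}\,dv_j\wedge dx_i
\]
descends to a symplectic form on the space of these oriented lines. The
billiard map preserves $\omega_F$ if and only if the involution
\[
  \Sigma(y,v)=(y,\sigma_yv),\qquad y\in M,\quad\nu_y(v)\ne0,
\]
preserves the pullback of $\omega_F$ to the set of such pairs.

\begin{definition}
  \label{def:tame}
  A projective metric is \emph{regular} if it extends smoothly to
  $K\times(\R^n\setminus0)$. It is \emph{tame} if
  \[
    \|B(x,v)\|\le\mathrm{const}\cdot\ell(x,v)^{-3}\qquad\text{for }|v|=1,
  \]
  where $\ell(x,v)$ is the euclidean length of the chord $K\cap(x+\R v)$.
\end{definition}

Regular metrics are tame. The billiard \emph{obeys Fermat's principle} for
a regular metric $F$ if its trajectories are critical for the $F$-length
among broken paths with break points on $M$. This means that
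\begin{equation}
  \label{eq:fermat}
  F_v(y,v)=F_v(y,\sigma_yv)\quad\text{on }T_yM .
\end{equation}
In this case $\Sigma$ preserves $\sum F_{v_i}dx_i$, and hence $\omega_F$.

Let $V=\R^{n+1}$. We identify points $x$ with $(x,1)\in V$ and vectors $v$
with $(v,0)\in V$. Then $V^*$ is the space of affine functions on $\R^n$.
The subspace $x^\perp\subset V^*$ of functions vanishing at $x$ is
identified with $(\R^n)^*$. In particular $\nu_y\in y^\perp$. Let
$\Omega\subset V^*\setminus0$ be the open cone of functions that vanish at
some interior point of $K$. It contains $y^\perp\setminus\R\nu_y$ for every
$y\in M$. Throughout,
\[
  k=\frac{n+1}{2}.
\]

If $\rho$ is a smooth, even, positive function on $\Omega$, homogeneous of
degree $-2k$, then the integral over the unit sphere of $x^\perp$,
\begin{equation}
  \label{eq:crofton}
  F(x,v)=\int|\xi(v)|\,\rho(\xi)\,d\xi ,
\end{equation}
is an even projective metric. Its Hessian is an integral over a great
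subsphere,
\begin{equation}
  \label{eq:hessian}
  B(x,v)=\frac2{|v|}\int_{\xi(v)=0}\xi\otimes\xi\;\rho(\xi)\,d\xi .
\end{equation}
Conversely, every even projective metric has this form with a unique
smooth \emph{density} $\rho$, which need not be positive. To see this,
recall that the cosine transform is bijective on smooth even functions on
the sphere, and that its inverse is a nonzero constant times the Fourier
transform of the homogeneous extension~\cite{Kol}. So
\eqref{eq:crofton} holds with
\begin{equation}
  \label{eq:fourier}
  \rho|_{x^\perp\setminus0}=\mathrm{const}\cdot\widehat F(x,\cdot),
\end{equation}
where the transform is taken in $v$. Hamel's equations give
$\xi_j\widehat F_{x_i}=\xi_i\widehat F_{x_j}$. Hence $\widehat F(x,\xi)$
is constant when $x$ moves parallel to $\ker\xi$, and $\rho$ is well
defined on $\Omega$.

We will also use the following fact. If a function on a $d$-dimensional
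vector space is homogeneous of degree $-d$, then composing it with a linear
automorphism $A$ divides its integral over the unit sphere by $|\det A|$.

\section{The classification}
\label{sec:classification}

The reflection $\sigma_y$ acts on $y^\perp$ by
$\xi\mapsto\xi-2\xi(N)\nu_y$. We call a function on a subset of $V^*$
\emph{symmetric at $y$} if its restriction to $y^\perp$ is invariant under
this action.

For a quadratic form $Q$ on $V^*$, put
\[
  X_Q=\{x\in\RP^n : Q\text{ is positive definite on }x^\perp\}.
\]
If $X_Q$ is not empty, then $Q$ is positive definite, or positive
semidefinite of rank~$n$, or of signature $(n,1)$. Accordingly, $X_Q$ is
the projective model of elliptic, euclidean or hyperbolic space, and $Q$
measures the angles between hyperplanes.

\begin{definition}
  A projective billiard is a \emph{Cayley--Klein billiard} with form $Q$
  if $X_Q\neq\emptyset$ and, for every $y\in M$, the form $Q$ is symmetric
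  at $y$ and $Q(\nu_y)>0$. It is \emph{ordinary} if $Q$ can be chosen with
  $M\subset X_Q$.
\end{definition}

Symmetry at $y$ says that the transverse line at $y$ passes through the
pole $Q(\nu_y,\cdot)\in V$ of the tangent hyperplane. At points of $X_Q$,
this means that it is the normal line. So the ordinary billiards are the
usual ones in spaces of constant curvature. A general Cayley--Klein table
may stick out of $X_Q$.

\begin{theorem}
  \label{thm:regular}
  Let $n\ge3$. A projective billiard obeys Fermat's principle for some
  regular projective metric if and only if the following holds.
  \begin{enumerate}
  \item[$(*)$] It is a Cayley--Klein billiard with a form $Q$ such that
    either $M\subset X_Q$, or some neighborhood of $M\setminus X_Q$ in $M$
    lies on a quadric.
  \end{enumerate}
\end{theorem}

\begin{theorem}
  \label{thm:tame}
  Let $n\ge3$. A projective billiard preserves the symplectic form of some
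  tame projective metric if and only if it satisfies $(*)$, or $M$ is an
  ellipsoid and the line field is exact.
\end{theorem}

We prove sufficiency here. Necessity follows from
Propositions~\ref{prop:exact}, \ref{prop:general}
and~\ref{prop:ellipsoid} below.

\begin{lemma}
  \label{lem:construct}
  Let $n\ge2$. Let $\rho$ be smooth, even, positive and homogeneous of
  degree $-2k$ on an open cone containing $y^\perp\setminus0$ for all
  $y\in M$. If $\rho$ is symmetric at every $y\in M$, then the billiard
  obeys Fermat's principle for the metric~\eqref{eq:crofton}.
\end{lemma}

\begin{proof}
  A hyperplane that meets $K$ meets $M$, so \eqref{eq:crofton} defines a
  regular projective metric. The integrand has degree $-n$ and
  $|\det\sigma_y|=1$. Therefore $F(y,\sigma_yv)=F(y,v)$. Differentiating
  in $v$ gives~\eqref{eq:fermat}.
\end{proof}

\begin{proof}[Proof of sufficiency]
  Assume $(*)$. If $M\subset X_Q$, apply Lemma~\ref{lem:construct} to
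  $\rho=Q^{-k}$. Otherwise let $U\supset M\setminus X_Q$ be an open subset
  of $M$ that lies on a quadric. Since $U$ has positive curvature, the
  quadric is projectively an ellipsoid. Let $P$ be its dual form on $V^*$,
  of signature $(n,1)$. For $y\in U$, the restriction of $P$ to $y^\perp$
  is positive semidefinite with kernel $\R\nu_y$. So $P$ is symmetric at
  $y$, and at each nonzero $\xi\in y^\perp$ at least one of $Q$, $P$ is
  positive. Since $M\setminus U$ is a compact subset of $X_Q$, there is
  $\delta>0$ with $Q\ge\delta P$ on $y^\perp$ for all $y\in M\setminus U$.

  Choose a smooth positive function $g(q,p)$ on $\{q>0\}\cup\{p>0\}$,
  homogeneous of degree one, that equals $q$ wherever $q>0$ and
  $q\ge\delta p$. Let $\rho=g(Q,P)^{-k}$. For $y\in U$ it is symmetric at
  $y$ because $Q$ and $P$ are. For $y\notin U$ it equals $Q^{-k}$ on
  $y^\perp$. So Lemma~\ref{lem:construct} applies.

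  Now let $M$ be an ellipsoid with an exact line field, and let $F$ be the
  hyperbolic metric of its interior. The invariance of $\omega_F$ is
  Tabachnikov's theorem~\cite{Tab97b}. We check it together with tameness,
  using the notation of equation~\eqref{eq:structure} below. Up to a term
  linear in $v$, the norm $F(x,\cdot)$ is the gauge function of $K-x$.
  Differentiating this gauge twice along $M$ gives
  \[
    B(y,v)|_{T_yM}=h/|c|\qquad\text{for }v=u+cN,\quad u\in T_yM .
  \]
  Since $v\in\ker B$ and $N\equiv-u/c$ modulo $v$, we get
  $\|B\|\le\mathrm{const}\,|c|^{-3}$ for $|v|=1$. Also
  $\ell\le\mathrm{const}\,|c|$, so $F$ is tame. By exactness we may take
  $\tau=0$, and then $S$ is self-adjoint. Modulo $v$,
  \[
    dv\equiv\nabla u-c\,S\,dy-c^{-1}\big(dc+\ip u{dy}\big)u .
  \]
  Hence $\omega_F=|c|^{-1}\langle(\nabla u-u\,dc/c)\wedge dy\rangle$, which
  is unchanged by $c\mapsto-c$.
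\end{proof}

\section{The density of an invariant form}
\label{sec:density}

In this section and the next, $n\ge3$ and the billiard preserves
$\omega_F$ for a tame metric~$F$. Since $\Sigma$ commutes with
$v\mapsto-v$, we may replace $F$ by $F(x,v)+F(x,-v)$. So we assume that $F$
is even, with density $\rho$.

We use the structure equations of affine hypersurface theory~\cite{NS}.
For tangent vectors $w$ and tangent fields $Y$,
\begin{equation}
  \label{eq:structure}
  D_wY=\nabla_wY+h(w,Y)N,\qquad D_wN=-Sw+\tau(w)N ,
\end{equation}
where $\nabla_wY$ and $Sw$ are tangent to $M$. The form
$h=\ip\cdot\cdot$ is positive definite. We use it to identify tangent
covectors with tangent vectors and to measure their length. The Ricci
equation reads
\[
  d\tau(w,w')=\ip w{Sw'}-\ip{Sw}{w'} .
\]
Replacing $N$ by $\varphi N$ replaces $h$, $S$, $\tau$ by $h/\varphi$,
$\varphi S$, $\tau+d\log\varphi$. Since $M$ is simply connected, the line
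field is exact if and only if $S$ is self-adjoint.

On $y^\perp$ we use the coordinates $\eta=\xi|_{T_yM}$ and $t=\xi(N)$, and
we write
\[
  \mu(y,\eta,t)=\rho(\xi),\qquad\eta\ne0 .
\]
Symmetry at $y$ means evenness in $t$. Since $B(y,N)\neq0$,
equation~\eqref{eq:hessian} shows that $\mu(y,\cdot,\cdot)$ does not vanish
identically for any $y$.

\begin{lemma}
  \label{lem:symmetric}
  For every $y\in M$, the bilinear form $B(y,N)(Sw,w')$ on $T_yM$ is
  symmetric, and $\rho$ is symmetric at $y$.
\end{lemma}

\begin{proof}
  The derivative of $\Sigma$ maps $(w,\dot v)$ to
  $(w,\sigma_y\dot v+(D_w\sigma)v)$. At $v=-N$ we have
  $(D_w\sigma)v\equiv-2Sw$ modulo $N$. Evaluating
  $\Sigma^*\omega_F=\omega_F$ there on $(w,0)$ and $(w',0)$ gives the first
  claim. Evaluating it at any transverse $v$ on $(0,\dot v)$ and $(w,0)$
  gives $B(y,\sigma_yv)(\sigma_y\dot v,w)=B(y,v)(\dot v,w)$. Since $T_yM$
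  and $v$ span $\R^n$, it follows that
  \begin{equation}
    \label{eq:Binv}
    B(y,\sigma_yv)(\sigma_y\,\cdot\,,\sigma_y\,\cdot\,)=B(y,v).
  \end{equation}

  Fix $y$, write $v=u+cN$ with $u\in T_yM$, and put
  \[
    G_x(v)=c^3B(x,v)(N,N).
  \]
  Choose a ball in $K$ that touches $M$ at $y$, and let $x$ tend to $y$
  along its radius. For unit vectors $v$, the chord of the ball through $x$
  in the direction $v$ has length at least $\mathrm{const}\,|c|$. Tameness
  gives $|G_x(v)|\le\mathrm{const}\,|v|^2$, uniformly in $x$. Also
  $G_x\to G_y$ pointwise where $c\neq0$. Hence $G_x\to G_y$ as tempered
  distributions. For interior $x$ we have $G_x=c^3\partial_c^2F(x,\cdot)$.
  Using \eqref{eq:fourier} and passing to the limit, we obtain
  \[
    \widehat{G_y}=\mathrm{const}\cdot\partial_t^3(t^2\mu)
    \qquad\text{on }\{\eta\neq0\},
  \]
  with a nonzero constant. By \eqref{eq:Binv}, $G_y$ is odd in $c$, so
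  $\widehat{G_y}$ is odd in $t$. Therefore the part $\mu_-$ of $\mu$ that
  is odd in $t$ satisfies $\partial_t^3(t^2\mu_-)=0$. For fixed
  $\eta\ne0$, the function $t^2\mu_-$ is thus a polynomial of degree at
  most two that is $O(t^3)$ at $t=0$. So $\mu_-=0$.
\end{proof}

For a function of $(y,\eta,t)$, let $\nabla_w$ denote the derivative as $y$
moves with velocity $w$, the \emph{covector} $\eta$ is $\nabla$-parallel,
and $t$ is constant.

\begin{lemma}
  \label{lem:transport}
  Let $f(y,\eta,t)$ be smooth for $\eta\neq0$ and even in $t$, and regard
  it as a function of $y$ and $\xi\in y^\perp$. It is locally independent
  of $y\in M\cap\{\xi=0\}$, for each fixed $\xi$, if and only if for all
  $w\perp\eta$
  \begin{align}
    t\,d_\eta f(w)&=\ip\eta{Sw}\,f_t, \label{eq:O}\\
    \nabla_wf+\tau(w)\,t f_t&=0. \label{eq:E}
  \end{align}
  In particular, these equations hold for $\mu$.
\end{lemma}

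\begin{proof}
  The section $M\cap\{\xi=0\}$ has tangent space $\eta^\perp$. Let $y$
  move in it with velocity $w$. By \eqref{eq:structure}, the covariant
  derivative of $\eta$ is $t\,h(w,\cdot)$, and the derivative of $t$ is
  $\tau(w)t-\ip\eta{Sw}$. So the derivative of $f$ is
  \[
    \nabla_wf+t\,d_\eta f(w)+\big(\tau(w)t-\ip\eta{Sw}\big)f_t .
  \]
  Its odd and even parts in $t$ give \eqref{eq:O} and \eqref{eq:E}.
\end{proof}

\begin{proposition}
  \label{prop:exact}
  The line field is exact.
\end{proposition}

\begin{proof}
  For $t>0$ write $\mu=|\eta|^{-2k}\psi(y,e,\zeta)$, where $e=\eta/|\eta|$
  and $\zeta=t^2/|\eta|^2$. Equation \eqref{eq:O} becomes
  \begin{equation}
    \label{eq:psi}
    d_e\psi(w)=2\ip e{Sw}\,\psi_\zeta\qquad(w\perp e).
  \end{equation}
  We show that $S$ is self-adjoint at a given point $y$.

  \emph{Case 1: $\psi_\zeta$ vanishes identically at $y$.} Then $\mu$ is a
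  nonzero multiple of $|\eta|^{-2k}$. The integrand in \eqref{eq:hessian}
  for $B(y,N)$ has degree $-(n-1)$ in $\eta$, so up to a constant factor we
  may integrate over the unit sphere of $h$. Thus $B(y,N)|_{T_yM}$ is a
  nonzero multiple of $h$, and Lemma~\ref{lem:symmetric} shows that $S$ is
  self-adjoint.

  \emph{Case 2: $\psi_\zeta\not\equiv0$ at $y$, and $n\ge4$.} For fixed $y$
  we have $d\psi=\psi_\zeta\,(d\zeta+2\ip e{S\,de})$. By the Frobenius
  condition, the form $\ip e{S\,de}$ is closed on a nonempty open subset of
  the unit sphere. Being analytic, it is closed on the whole sphere. So
  $\ip w{Sw'}=\ip{w'}{Sw}$ whenever $w$ and $w'$ are orthogonal to a common
  unit vector, and this is always the case.

  \emph{Case 3: $n=3$.} Suppose that $S$ is not self-adjoint on a small
  open set $U$. By Case~1, $\psi_\zeta\not\equiv0$ at every point of $U$.
  Choose an orthonormal frame on $U$, and in this frame let
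  $e=(\cos\theta,\sin\theta)$ and $w=(-\sin\theta,\cos\theta)$. After
  orienting the frame and rescaling $N$, we have
  $\ip e{Sw}-\ip{Se}w=2$. By \eqref{eq:psi}, locally in $(y,\theta,\zeta)$
  we can write
  \[
    \psi=\Psi(y,Z),\qquad Z=\zeta+\ip{Se}e+2\theta .
  \]
  Put $\gamma=(\nabla_wh)(e,e)$ and $A=\gamma+2\tau(w)$. The operator in
  \eqref{eq:E} maps $\log|\eta|^2$ to $-\gamma$ and $\zeta$ to $A\zeta$. It
  maps $\theta$ and $\ip{Se}e$ to trigonometric polynomials in $\theta$.
  So \eqref{eq:E} reads
  \[
    d_y\Psi(w)+\big(A\cdot(Z-2\theta)+\beta\big)\Psi_Z+k\gamma\Psi=0 .
  \]
  Here $A$, $\beta$, $\gamma$ are trigonometric polynomials in $\theta$
  with coefficients smooth in $y$, and they do not depend on $\Psi$.

  Fix $(y,Z)$ with $\Psi_Z\neq0$. The equation holds for $\theta$ in an
  interval, hence for all $\theta\in\R$. The term $-2\theta A\Psi_Z$ is
  therefore periodic, so $A=0$. The remaining terms show that $\beta$ is
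  linear in $w$. Thus on all of $U$ we have $\gamma=-2\tau(w)$, and $\beta$
  is a smooth $1$-form evaluated on $w$. Consequently every local
  representative $\Psi$ satisfies
  \[
    d_y\Psi+\Psi_Z\,\beta=2k\Psi\,\tau .
  \]
  Apply $d_y$, and substitute this equation and its $Z$-derivative. The
  result is $\Psi_Z\,d\beta=2k\Psi\,d\tau$. By the Ricci equation
  $d\tau\ne0$. So at a fixed $y\in U$ we have $\psi=r\psi_\zeta$ for all
  $(\theta,\zeta)$, with a constant $r$. Since $\psi\not\equiv0$, we have
  $r\neq0$, and by \eqref{eq:psi} the function $\psi$ is a nonzero multiple
  of $\exp(Z/r)$. This is not periodic in $\theta$, a contradiction.
\end{proof}

From now on $N$ is scaled so that $\tau=0$. Let $s(y)$ be the least
eigenvalue of $S$, and put
\[
  a=t^2+\ip{S\eta}\eta,\qquad b=|\eta|^2,\qquad z=a/b .
\]

\begin{corollary}
  \label{cor:normal}
  We have $\mu=b^{-k}\Psi(y,z)$, where $\Psi$ is smooth for $z>s(y)$, and
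  each $\Psi(y,\cdot)$ is continuous on $[s(y),\infty)$ and not identically
  zero.
\end{corollary}

\begin{proof}
  By \eqref{eq:psi}, for fixed $y$ and $z>s(y)$, the function $\psi$ is
  locally constant on $\{e:\ip{Se}e<z\}$. This set deformation retracts to
  the unit sphere of a sum of eigenspaces, so it is connected modulo
  $e\mapsto-e$. The function $\psi$ is even in $e$, because $\mu$ is even
  in $\xi$ and in $t$. So $\Psi$ is well defined and smooth. Finally,
  $\Psi(y,s(y)+t^2)=\mu(y,e,t)$ if $e$ is a unit eigenvector for $s(y)$.
\end{proof}

\section{The quadratic form}
\label{sec:form}

Since $\tau=0$, the \emph{cubic form} $C=\nabla h$ is totally symmetric. It
is called \emph{divisible by $h$} if $C(w,w,w)=3\alpha(w)h(w,w)$ for some
linear form $\alpha$. Equivalently, $C(w,e,e)=\alpha(w)$ for all
orthonormal pairs $(e,w)$. Indeed, the latter condition says that the odd
function $C(e,e,e)-3\alpha(e)$ is constant on the unit sphere.

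We need the classical theorem of Maschke, Pick and Berwald (see~\cite{NS}):
\emph{a connected hypersurface of dimension at least two, with $h$
nondegenerate and $C$ everywhere divisible by $h$, lies on a quadric.} Let
$W\subset M$ be the open set where $C$ is not divisible by $h$. It is
nonempty unless $M$ is an ellipsoid.

\begin{lemma}
  \label{lem:quadratic}
  For $y\in W$ there is a positive definite quadratic form $q_y$ on
  $y^\perp$ with $\rho=q_y^{-k}$ on $y^\perp\setminus\R\nu_y$.
\end{lemma}

\begin{proof}
  We have $\nabla_wb=-C(w,\eta,\eta)$ and $\nabla_wa=E(w,\eta,\eta)$ for a
  tensor $E$. So \eqref{eq:E} becomes
  \[
    d_y\Psi(w)+\Psi_z\,E(w,e,e)+(z\Psi_z+k\Psi)\,C(w,e,e)=0 .
  \]
  For fixed $z>s(y)$, this holds for all orthonormal pairs with
  $\ip{Se}e<z$. By analyticity it holds for all orthonormal pairs. Let
  brackets denote classes of functions of $(e,w)$ modulo the linear forms
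  $\alpha(w)$. Then $[C]\neq0$ and
  \[
    \Psi_z\,[E]+(z\Psi_z+k\Psi)\,[C]=0\qquad\text{for all }z>s(y).
  \]
  Since $\Psi\not\equiv0$, the two classes are linearly dependent, say
  $[E]=-\lambda[C]$. Hence
  \[
    (z-\lambda)\Psi_z+k\Psi=0 .
  \]
  On each side of $\lambda$, the solutions are multiples of
  $|z-\lambda|^{-k}$. By Corollary~\ref{cor:normal} we must have
  $\lambda<s(y)$ and $\mu=\kappa\,(a-\lambda b)^{-k}$ with $\kappa\neq0$.
  The form $a-\lambda b$ is positive definite, and $\kappa>0$
  by~\eqref{eq:hessian}.
\end{proof}

\begin{lemma}
  \label{lem:glue}
  Let $U\subset M$ be nonempty and open. Let $q_y$, $y\in U$, be quadratic
  forms on $y^\perp$ such that $q_y=q_{y'}$ on
  $y^\perp\cap y'^\perp$ for all $y,y'\in U$. Then they are the
  restrictions of one quadratic form $Q$ on $V^*$.
\end{lemma}

\begin{proof}
  No three points of $M$ are collinear. So three points
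  $y_1,y_2,y_3\in U$ can be taken as the first three coordinates on $V^*$.
  A quadratic monomial omits at least one of these coordinates, say $y_i$.
  Give it the coefficient it has in $q_{y_i}$. By hypothesis this does not
  depend on the choice of $i$. We obtain a form $Q$ that extends all three
  $q_{y_i}$. For any other $y\in U$, the quadratic form $q_y-Q$ on
  $y^\perp$ vanishes on the three distinct hyperplanes
  $y^\perp\cap y_i^\perp$. Hence it is zero.
\end{proof}

\begin{lemma}
  \label{lem:constant}
  If a quadratic form $Q$ is symmetric at every $y\in M$, then $Q(\nu_y)$
  is constant.
\end{lemma}

\begin{proof}
  Differentiating $\nu_y(y)=0$ and $\nu_y(N)=1$ shows that $D_w\nu$ lies in
  $y^\perp$ and has $t$-coordinate $-\tau(w)=0$. So $\sigma_y$ fixes
  $D_w\nu$ and negates $\nu$, and therefore $Q(\nu,D_w\nu)=0$.
\end{proof}

\begin{proposition}
  \label{prop:general}
  If $M$ is not an ellipsoid, then $(*)$ holds.
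\end{proposition}

\begin{proof}
  A hyperplane through two points of $M$ meets $\inter K$. So the forms
  $q_y$ of Lemma~\ref{lem:quadratic} agree pairwise, being equal to
  $\rho^{-1/k}$. Lemma~\ref{lem:glue} gives a form $Q$ with $W\subset X_Q$
  and
  \begin{equation}
    \label{eq:rhoQ}
    \rho(\xi)=Q(\xi)^{-k}\quad\text{for all $\xi\in\Omega$ that vanish at a
    point of }W .
  \end{equation}

  Let $y\in M$ be arbitrary. A hyperplane through $y$ and another point
  $y'\in W$ is transverse to $M$ at $y'$, so all nearby hyperplanes meet
  $W$. By \eqref{eq:rhoQ}, the form $Q$ satisfies \eqref{eq:O} on a
  nonempty open subset of $y^\perp$. Write
  \[
    Q|_{y^\perp}=Q_2(\eta)+2t\,Q_1(\eta)+Q_0\,t^2 .
  \]
  The coefficient of $t^2$ in \eqref{eq:O} gives $Q_1(w)=0$ for all
  $w\perp\eta$, where $\eta$ ranges over an open set. These $w$ span
  $T_yM$, so $Q_1=0$. Thus $Q$ is symmetric at every point of $M$. By
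  Lemma~\ref{lem:constant}, $Q(\nu_y)$ is constant, and it is positive on
  $W$. So the billiard is a Cayley--Klein billiard with form $Q$.

  Next, $\overline W\subset X_Q$. For if $y\in\overline W$, then each
  $\xi\in y^\perp\setminus\R\nu_y$ is a limit of functions to which
  \eqref{eq:rhoQ} applies. Since $\rho$ is bounded near $\xi$, we get
  $Q(\xi)>0$.

  It remains to show that $M\setminus X_Q$, if nonempty, is connected. It
  then lies in one component of the open set $M\setminus\overline W$, and
  that component lies on a quadric. The hyperplanes with $Q\le0$ form a
  compact connected family, a point or a ball in the dual projective space.
  The set $M\setminus X_Q$ is the union of their intersections with $M$.
  None of them is tangent to $M$, and one of them meets $K$. Hence all of
  them meet $\inter K$. The intersections are spheres of dimension
  $n-2\ge1$ that vary continuously, so their union is connected.
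\end{proof}

\begin{proposition}
  \label{prop:ellipsoid}
  If $M$ is an ellipsoid and $F$ is regular, then the billiard is ordinary.
\end{proposition}

\begin{proof}
  Let $P$ be the dual form of the ellipsoid, with the sign that makes it
  positive on $\Omega$. Its restriction to $y^\perp$ does not depend on
  $t$. By Lemma~\ref{lem:transport} it satisfies \eqref{eq:O}
  and~\eqref{eq:E}, and \eqref{eq:O} gives $P|_{y^\perp}=p(y)\,b$ with
  $p>0$. So $\rho P^k=p^k\Psi=:\Phi(y,z)$ satisfies \eqref{eq:E}, that is,
  \begin{equation}
    \label{eq:Phi}
    d_y\Phi(w)+\Phi_z\,\nabla_wz=0\qquad(w\perp\eta).
  \end{equation}

  Fix $y_0\in M$. Since $F$ is regular, \eqref{eq:fourier} shows that
  $\mu(y_0,\cdot,\cdot)$ is bounded near $(\eta,t)=(0,1)$. So it is not a
  multiple of $b^{-k}$, and there is $z_0>s(y_0)$ with
  $\Phi_z(y_0,z_0)\ne0$. On a neighborhood $U$ of $y_0$, define a smooth
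  function $\lambda>s$ by $\Phi(y,\lambda(y))=\Phi(y_0,z_0)$ and
  $\lambda(y_0)=z_0$. Put $q_y=a-\lambda(y)b$.

  By \eqref{eq:Phi}, $\nabla_w(z-\lambda)=0$ where $z=\lambda$, so
  $\nabla_wq=0$ there. But $\nabla_wq$ does not depend on $t$. Hence it
  vanishes for all $w\perp\eta$ with $\ip{S\eta}\eta<\lambda|\eta|^2$, and
  by analyticity for all $w\perp\eta$. Thus $q$ satisfies \eqref{eq:E}. It
  also satisfies \eqref{eq:O}, since $a$ and $b$ do. By
  Lemma~\ref{lem:transport}, $q_y(\xi)$ is locally constant on
  $U\cap\{\xi=0\}$.

  If $y,y'$ are close enough to $y_0$, then a nonempty open set of
  hyperplanes through both are close to the tangent hyperplane at $y_0$.
  They cut $M$ in connected subsets of $U$. So $q_y=q_{y'}$ on
  $y^\perp\cap y'^\perp$. Lemma~\ref{lem:glue} now gives a form $Q$ that is
  symmetric at $y$ and satisfies $Q(\nu_y)=1$ for all $y$ near $y_0$.

  If two such forms belong to overlapping open sets, their difference
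  vanishes on an open piece of the cone $P=0$, so it is a multiple of $P$.
  Adding a multiple of $P$ affects neither property. Since $M$ is
  connected, $Q$ has both properties on all of $M$. After adding a large
  multiple of $P$, it is positive definite on every $y^\perp$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:regular}
and~\ref{thm:tame}. For most tables the argument also determines the
metric.

\begin{corollary}
  Let $n\ge3$, and suppose that no open piece of $M$ lies on a quadric. If
  the billiard preserves $\omega_F$ for a tame metric $F$, then it is
  ordinary, and $F(x,v)+F(x,-v)$ is a Riemannian metric of constant
  curvature.
\end{corollary}

Indeed, $W$ is dense, so $M=\overline W\subset X_Q$ and $\rho=Q^{-k}$ on
$\Omega$. The integral~\eqref{eq:crofton} is then a multiple of the
euclidean norm dual to $Q|_{x^\perp}$. By Beltrami's theorem, a Riemannian
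metric with straight geodesics has constant curvature.

\begin{remark}
  \label{rem:hybrid}
  The second alternative in $(*)$ cannot be omitted. Take a hyperboloid of
  two sheets in euclidean space, perturb it slightly on a compact set, and
  equip it with its euclidean normals. A projective transformation turns
  its closure into a closed hypersurface $M$ of positive curvature that is
  not an ellipsoid. The normal field extends smoothly to $M$, as the field
  of lines through the poles, and $(*)$ holds with $M\not\subset X_Q$. This
  billiard is not ordinary for any other form $Q'$ either. By
  Lemma~\ref{lem:constant}, some combination $Q'-\mathrm{const}\cdot Q$
  vanishes on all tangent hyperplanes of $M$. Since $M$ is not a quadric,
  this combination is zero.
\end{remark}

\section{A one-parameter family of planar examples}
\label{sec:plane}

For $n=2$ the equations of Lemma~\ref{lem:transport} are empty, and the
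classification does not hold.

\begin{theorem}
  \label{thm:plane}
  There are analytic projective billiards in the plane, arbitrarily close
  to the ordinary billiard in a disk, that obey Fermat's principle for a
  regular projective metric, and for which no nonzero quadratic form on
  $V^*$ is symmetric at all points of $M$.
\end{theorem}

These billiards preserve a smooth area form. They are not Cayley--Klein
billiards, and their tables are not ellipses. Nor do their transverse lines
pass through a common point $o$, since the form $\xi(o)^2$ would then be
symmetric.

\begin{proof}
  Identify $\R^2$ with $\C$, and write affine functions as
  $\xi(x)=\xi_0-\re(\bar\xi_1x)$ with $(\xi_0,\xi_1)\in\R\times\C$. For
  small $\varepsilon$, the quartic form
  \[
    R(\xi)=\xi_0^4+|\xi_1|^4
    +\varepsilon\,(\xi_0\re\xi_1^3+\re\xi_1^4)
  \]
  is positive definite. We construct a billiard for which $R$ is symmetric
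  at every point. Lemma~\ref{lem:construct} then applies to
  $\rho=R^{-3/4}$.

  Let $M$ have the support function $p(\theta)$, and let
  $\nu=(p,e^{i\theta})\in V^*$. At the corresponding point $y\in M$, the
  space $y^\perp$ is spanned by $\nu$ and $\nu'=(p',ie^{i\theta})$. Write
  \[
    R(s\nu+\nu')=r_4s^4+r_3s^3+r_2s^2+r_1s+r_0,\qquad
    \chi=\nu'-\frac{r_3}{4r_4}\,\nu ,
  \]
  and take $\{\chi=0\}$ as the transverse line at $y$. The reflection fixes
  $\chi$ and negates $\nu$. So $R$ is symmetric at $y$ if and only if
  $R(s\nu+\chi)$ is even in $s$, that is,
  \begin{equation}
    \label{eq:ode}
    r_3^3-4r_2r_3r_4+8r_1r_4^2=0 .
  \end{equation}

  For $\varepsilon=0$, $p=1$, $p'=0$, the left side vanishes and its
  derivative with respect to $p'$ is $-64$. So near these values
  \eqref{eq:ode} is an analytic differential equation
  $p'=f(\theta,p,\varepsilon)$, with $f$ periodic in $\theta$ and
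  $f(\theta,p,0)=0$. Replacing $(\theta,p')$ by $(-\theta,-p')$ changes the
  signs of $r_1$ and $r_3$ and fixes $r_2$ and $r_4$. Hence $f$ is odd in
  $\theta$. The solution with $p(0)=1$ is therefore even. In particular
  $p(-\pi)=p(\pi)$, so it is periodic. For small $\varepsilon$ we have
  $p+p''>0$, and $M$ is a closed curve of positive curvature.

  Write $p=1+\varepsilon p_1+O(\varepsilon^2)$. Then $r_2$ and $r_4$ are
  $2+O(\varepsilon)$, and up to $O(\varepsilon^2)$,
  \[
    r_3=\varepsilon\,(4p_1'-3\sin3\theta-4\sin4\theta),\qquad
    r_1=\varepsilon\,(\sin3\theta+4\sin4\theta).
  \]
  To first order, \eqref{eq:ode} says $r_3=2r_1$. This gives
  \begin{align*}
    p_1&=\mathrm{const}-\tfrac5{12}\cos3\theta-\tfrac34\cos4\theta,\\
    r_4=R(\nu)&=2+\varepsilon\big(\mathrm{const}
      -\tfrac23\cos3\theta-2\cos4\theta\big)+O(\varepsilon^2).
  \end{align*}

  Suppose that a quadratic form $Q\ne0$ is symmetric at all points. Then
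  $Q(\nu,\chi)=0$. Since $r_3=r_4'$, this integrates to
  $Q(\nu)=\mathrm{const}\cdot\sqrt{r_4}$. So the seven functions
  \[
    1,\quad p\cos\theta,\quad p\sin\theta,\quad\cos2\theta,\quad
    \sin2\theta,\quad\frac{p^2-1}\varepsilon,\quad
    \frac{\sqrt{r_4}-\sqrt2}\varepsilon
  \]
  are linearly dependent. But their uniform limits as $\varepsilon\to0$ are
  independent, because $(\frac5{12},\frac34)$ and $(\frac23,2)$ are not
  proportional. So no such $Q$ exists for small $\varepsilon\neq0$.
\end{proof}

\begin{remark}
  \label{rem:open}
  We do not know a classification in the plane. For $n\ge3$, we do not know
  whether further examples appear if the growth bound in
  Definition~\ref{def:tame} is dropped, or if one admits symplectic forms
  that do not come from a metric on the table, such as those of arbitrary
  generating functions on $M\times M$. The proof above uses both
  assumptions in Lemma~\ref{lem:symmetric}.
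\end{remark}

\begin{thebibliography}{99}

\bibitem{Open}
B.~Albach et al.
\newblock Open problems in billiards and quantitative symplectic geometry.
\newblock arXiv:2602.12896, 2026. Section by S.~Tabachnikov.

\bibitem{AP}
J.~C. \'Alvarez~Paiva.
\newblock Symplectic geometry and Hilbert's fourth problem.
\newblock {\em J. Differential Geom.}, 69:353--378, 2005.

\bibitem{APF}
J.~C. \'Alvarez~Paiva and E.~Fernandes.
\newblock Fourier transforms and the Holmes--Thompson volume of Finsler
  manifolds.
\newblock {\em Internat. Math. Res. Notices}, no.~19, 1999.

\bibitem{Glu}
A.~Glutsyuk.
\newblock On Hamiltonian projective billiards on boundaries of products of
  convex bodies.
\newblock arXiv:2405.13258, 2024.

\bibitem{GM}
A.~Glutsyuk and V.~S. Matveev.
\newblock If a Minkowski billiard is projective, it is the standard
  billiard.
\newblock arXiv:2407.20159, 2024.

\bibitem{GT}
E.~Gutkin and S.~Tabachnikov.
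\newblock Billiards in Finsler and Minkowski geometries.
\newblock {\em J. Geom. Phys.}, 40:277--301, 2002.

\bibitem{Kol}
A.~Koldobsky.
\newblock {\em Fourier Analysis in Convex Geometry}.
\newblock American Mathematical Society, 2005.

\bibitem{NS}
K.~Nomizu and T.~Sasaki.
\newblock {\em Affine Differential Geometry}.
\newblock Cambridge University Press, 1994.

\bibitem{Pog}
A.~V. Pogorelov.
\newblock {\em Hilbert's Fourth Problem}.
\newblock Winston \& Sons, 1979.

\bibitem{Tab97a}
S.~Tabachnikov.
\newblock Introducing projective billiards.
\newblock {\em Ergodic Theory Dynam. Systems}, 17:957--976, 1997.

\bibitem{Tab97b}
S.~Tabachnikov.
\newblock Exact transverse line fields and projective billiards in a ball.
\newblock {\em Geom. Funct. Anal.}, 7:594--608, 1997.

\end{thebibliography}

\end{document}
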